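# Charm CP Violation and Electric Dipole Moments beyond the Loop-Less Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** CP-odd $\Delta C=1$ amplitudes induce electric dipole moments (EDMs) by interfering with the ordinary weak interaction. Mannel and Uraltsev estimated this effect by contracting the charm line at tree level. We show that in the Standard Model this misses the leading term of the heavy-charm expansion. An up–charm loop gives a finite dimension-eight operator with coefficient $G_F^2J/2\pi^2$, whereas the tree-level term falls as $1/m_c^2$. In the chiral limit no operator of lower dimension arises at any order in $\alpha_s$. For the chromomagnetic dipole with a right-handed up quark the leading term likewise gains two powers of $m_c$. We also express the valence matrix elements as overlap integrals of nucleon form factors, exact at leading order in $1/N_c$. This gives the neutron EDM from the photon dipole with a right-handed charm quark, five to ten times below the earlier estimate, and the CP-odd pion–nucleon coupling from the gluon dipole.

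## 1 Introduction

Direct CP violation in charm decays is now established. LHCb finds [1]

$$\Delta a_{\rm CP}=a_{\rm CP}(K^+K^-)-a_{\rm CP}(\pi^+\pi^-)=-(15.4\pm2.9)\cdot10^{-4}.\tag{1}$$

Whether the Standard Model (SM) can account for this number is disputed. A recent dispersive analysis reproduces the data only with considerable fine-tuning [2].

Mannel and Uraltsev pointed out that the same amplitudes induce EDMs [3,4]. They contracted the charm line at tree level and estimated the resulting matrix elements dimensionally. In the SM they found a "loop-less" neutron EDM proportional to $1/m_c^2$, of about $10^{-31}\,e\cdot$cm. The conventional penguin mechanism gives $(1\text{–}6)\cdot10^{-32}\,e\cdot$cm [5]. For New Physics at the asymmetry then reported, they obtained values typically 30 to 100 times their SM estimate. The dipole operators have since been re-examined in a $\Sigma_c$-pole model [6].

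This paper improves both steps of that analysis.

1. In the SM the charm-scale interaction does not decouple as $m_c$ grows. We compute its leading term, Eq. (7).
2. For the gluon dipole with a right-handed $u$ quark, the leading operator has dimension seven rather than nine. We compute its coefficient at leading order in $1/N_c$ and sum the leading logarithms, Eqs. (17) and (18).
3. At large $N_c$ the valence matrix elements are fixed by nucleon form factors, Eqs. (11) and (20).

The known short-distance CKM contributions, the quark EDMs [7] and the Weinberg operator [8], are suppressed by light-quark masses. The term found here is not. Its diagram belongs to the family of two-quark mechanisms considered in Refs. [9], but we are not aware that its charm-threshold coefficient has been extracted. The large-$N_c$ tools are standard [10]. Related matrix elements have been studied with quark models, vacuum factorization and $N_c$ counting [11].

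Section 2 fixes the interactions, Section 3 contains the results, and Section 4 concludes. The loop integrals and overlap formulas are derived in the Appendix.

## 2 CP Violation in $D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$

### 2.1 The Standard Model amplitudes

Quark fields without a chirality label are left-handed. The relevant interaction is

$$\mathcal L_w=\sum_{q=d,s}w_q\,(\bar u_a\gamma^\mu c_b)\,(j^q_\mu)_{ab}+{\rm H.c.},\qquad (j^q_\mu)_{ab}=C_2\,\bar q_b\gamma_\mu q_a+C_1\,\delta_{ab}\,\bar q\gamma_\mu q .\tag{2}$$

Here $a,b$ are color indices, $w_q=-2\sqrt2\,G_F\lambda_q$ and $\lambda_q=V_{uq}V_{cq}^*$. Without gluon corrections $C_2=1$ and $C_1=0$. CP violation is measured by $J={\rm Im}\,\lambda_d\lambda_s^*\simeq3.1\cdot10^{-5}$. We write $\lambda=|\lambda_d|\simeq0.22$.

We use $iD_\mu=i\partial_\mu+\mathcal A_\mu$, so that an up-type quark sees the field strength

$$\mathcal G_{\mu\nu}=g_sG^a_{\mu\nu}T^a-\tfrac23\,eF_{\mu\nu},\qquad e>0 .$$

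Our other conventions are $\epsilon^{0123}=-1$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\alpha\beta}F_{\alpha\beta}$.

### 2.2 New Physics amplitudes

We consider three operators of Ref. [4]. The first, $O_3$, adds the same complex number to $w_d$ and $w_s$. The other two are the dipoles called $O_1^R$ and $O_2^L$ there:

$$\mathcal L_{\rm np}=\xi_\gamma\,\bar u_L\sigma^{\mu\nu}F_{\mu\nu}\,c_R+\xi_g\,\bar c_L\sigma^{\mu\nu}g_sG_{\mu\nu}\,u_R+{\rm H.c.}\tag{3}$$

In terms of the dimensionless couplings of Ref. [4], $|\xi_\gamma|=\sqrt2G_F\lambda\,e\,m_c|c_1|$ and $|\xi_g|=\sqrt2G_F\lambda\,m_c|c_2|$. Their phases are measured relative to the SM amplitude.

As benchmarks we rescale the couplings of Ref. [4] to Eq. (1), taking one operator at a time and $|\sin\delta_{\rm FSI}|=0.5$:

$$|{\rm Im}\,c_1|\approx2\cdot10^{-2},\qquad|{\rm Im}\,c_2|\approx3.8\cdot10^{-5},\qquad|{\rm Im}\,c_3|\approx7.5\cdot10^{-4}.\tag{4}$$

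These values inherit the rough $D$-decay amplitudes of that paper. The formulas below do not depend on them.

## 3 The Neutron EDM

The present bound is $|d_n|<1.8\cdot10^{-26}\,e\cdot$cm, and the next experiments aim at $10^{-27}\,e\cdot$cm [12]. We set $\bar\theta=0$ and assume no flavor-diagonal New Physics.

### 3.1 The charm scale in the Standard Model

At order $G_F^2$ the CKM phase enters flavor-diagonal amplitudes in two ways [3]. If both charm fields sit in one vertex, they close into a penguin loop. If charm propagates between the vertices, the CP-odd interaction is

$$\mathcal L_-=-8G_F^2J\int d^4x\,\Big[T\{Q_d(x)\,Q_s^\dagger(0)\}-(d\leftrightarrow s)\Big],\qquad Q_q=\bar u\gamma^\mu j^q_\mu\,c .\tag{5}$$

The separation $x$ is at most of order $1/m_c$, so Eq. (5) has a local expansion. An operator of dimension $n$ carries the factor $m_c^{8-n}$, up to logarithms. Contracting only the charm fields gives the six-quark operator of Ref. [3], with $n=10$.

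**For massless $u,d,s$, no operator with $n<8$ occurs at any order in $\alpha_s$.** To see this, note that the bracket in Eq. (5) is neutral under separate phase rotations of the six chiral light-quark fields. It is also odd under $d\leftrightarrow s$. Perturbative coefficient functions respect both properties.

Every operator therefore contains quark fields, each paired with its own conjugate, and Lorentz invariance then makes $n$ even. At $n=4$ there are only kinetic terms. At $n=6$ the two-quark operators vanish by the equations of motion, or reduce to $\bar q\gamma^\mu(D^\nu G_{\nu\mu})q$ and its photon analogue. The four-quark operators can be Fierz-transformed into products of flavor-diagonal currents. All of these operators are CP-even, which proves the statement.

**Dimension eight is reached at one loop.** The two $u$ fields in Eq. (5) also belong to different vertices, and they can be contracted together with the charm fields.

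It is convenient to state the result more generally. Take any interaction $\sum_kw_k\,\bar u\gamma^\mu j^k_\mu c+{\rm H.c.}$, where the $j^k_\mu$ are Hermitian color matrices built from flavor-diagonal currents. Appendix A shows that the CP-odd part of the $u$–$c$ loop is, up to operators of dimension ten,

$$\mathcal L_8=-\frac{\varphi(m_u^2/m_c^2)}{16\pi^2}\sum_{k<l}{\rm Im}(w_kw_l^*)\;{\rm tr}\;\mathcal G^{\mu\nu}\{j^k_\mu,j^l_\nu\},\qquad \varphi(y)=\frac{1+y}{1-y}+\frac{2y\ln y}{(1-y)^2}.\tag{6}$$

The trace is over color. The loop is ultraviolet and infrared finite. The function $\varphi$ vanishes at $m_u=m_c$, as the CKM mechanism requires, but $\varphi(0)=1$. In the SM, therefore,

$$\boxed{\;\mathcal L_8^{\rm SM}=-\frac{G_F^2J}{2\pi^2}\;{\rm tr}\;\mathcal G^{\mu\nu}\{j^d_\mu,j^s_\nu\}\;}\tag{7}$$

The coefficient contains no power of $m_c$, no light-quark mass and no factor of $\alpha_s$.

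Equation (7) is the complete CP-odd quark interaction at order $G_F^2\,\alpha_s^0\,m_c^0$, because the other contractions do not contribute at this order:

- Closing the $d$ or $s$ fields of a single vertex in Eq. (5) gives a loop without a hard scale. It belongs to the matrix element.
- A charm loop on a single vertex gives $g_sD^\nu G_{\nu\mu}$, which is of order $\alpha_s$ by the equations of motion, plus terms of order $1/m_c^2$.
- Loop momenta of order $M_W$ distinguish $u$ from $c$ only through $m_c^2/M_W^2$.

Penguins are thus formally of higher order in $\alpha_s$, although logarithms and large matrix elements make them numerically important.

Euclidean loop momenta below a scale $\mu$ supply the fraction $\mu^2/(\mu^2+m_c^2)$ of Eq. (7), see Eq. (A.4). Most of the coefficient therefore arises at short distances. For $\mu\ll m_c$ the soft fraction is the $u$-quark loop of the six-quark operator. That operator thus mixes quadratically with Eq. (7). The $d\leftrightarrow s$ antisymmetry does not forbid this mixing, contrary to the statement in Refs. [3,4].

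#### 3.1.1 Matrix elements

The photon couples through two operators,

$$\begin{aligned}P_1^{qq'}&=F^{\mu\nu}(\bar q\gamma_\mu q)(\bar q'\gamma_\nu q'),\\ P_2^{qq'}&=F^{\mu\nu}(\bar q_a\gamma_\mu q_b)(\bar q'_b\gamma_\nu q'_a)=-i\tilde F^{\mu\nu}(\bar q\gamma_\mu q')(\bar q'\gamma_\nu q).\end{aligned}\tag{8}$$

The part of Eq. (7) with an explicit photon is

$$\mathcal L_{8\gamma}^{\rm SM}=\frac{2e\,G_F^2J}{3\pi^2}\Big[C_2^2\,P_2^{ds}+(2C_1C_2+N_cC_1^2)\,P_1^{ds}\Big].\tag{9}$$

For valence flavors the matrix elements can be calculated. In a static electric field define

$$\langle N|\!\int\! d^3x\,P_1^{ud}|N\rangle=K_1\,\tau_3\,\boldsymbol\sigma\!\cdot\!\mathbf E,\qquad\langle N|\!\int\! d^3x\,P_2^{ud}|N\rangle=-K_2\,\tau_3\,\boldsymbol\sigma\!\cdot\!\mathbf E .\tag{10}$$

Appendix C shows that, up to relative corrections of order $1/N_c$,

$$K_1=\frac1{24}\int_qG_E\,(2G_A+G_L),\qquad K_2=\frac18\int_q\Big[G_A(G_A+2G_L)+\frac{Q^2G_M^2}{4M_N^2}\Big].\tag{11}$$

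Here $\int_q=\int d^3q/(2\pi)^3$ and $Q^2=\mathbf q^2$. The form factors are $G_E=3(G_E^p+G_E^n)$, $G_M=G_M^p-G_M^n$, the axial form factor $G_A$, and $G_L=G_A-Q^2G_P/4M_N^2$. Pion-pole dominance gives $G_L=G_A\,m_\pi^2/(Q^2+m_\pi^2)$.

For numbers we use dipole shapes $D_\Lambda=(1+Q^2/\Lambda^2)^{-2}$, for which

$$\int_qD_\Lambda^2=\frac{\Lambda^3}{64\pi},\qquad\int_qQ^2D_\Lambda^2=\frac{\Lambda^5}{64\pi},\qquad\int_qD_\Lambda D_{\Lambda'}=\frac{\Lambda^3\Lambda'^3}{8\pi(\Lambda+\Lambda')^3}.$$

We take $\Lambda_V^2=0.71\,{\rm GeV}^2$ for the vector form factors, $G_M(0)=4.71$, $g_A=1.275$ and an axial mass of $1.1$ GeV. The terms $G_A^2$, $2G_AG_L$ and $Q^2G_M^2/4M_N^2$ then integrate to $10.8$, $1.2$ and $13.3$ in units of $10^{-3}\,{\rm GeV}^3$. Hence

$$K_1\simeq1.4\cdot10^{-3}\,{\rm GeV}^3,\qquad K_2\simeq3.2\cdot10^{-3}\,{\rm GeV}^3 .\tag{12}$$

Changing the axial mass by $0.1$ GeV changes $K_2$ by about 12%.

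The $1/N_c$ corrections are a larger uncertainty, and the nonrelativistic quark model indicates their size. There the exact values at $N_c=3$ are $0.80$ and $0.48$ times those given by Eq. (11), see Appendix C. We therefore trust Eq. (12) to about a factor of two, with a downward shift more likely. In Ref. [4] the role of $K_2$ is played by $(0.25\,{\rm GeV})^3$ times a flavor factor between 1 and 2, which is five to ten times larger.

The neutron matrix element of the strange operator $P_2^{ds}$ is subleading in $1/N_c$ and does not factorize, so we can only estimate it. Write its magnitude as $\kappa K_2$, with a strangeness suppression $\kappa$ as in Ref. [4]. For $C_2=1$ and $C_1=0$, Eq. (9) gives

$$|d_n|\approx1.8\cdot10^{-32}\,\kappa\;e\cdot{\rm cm}.\tag{13}$$

The gluonic part of Eq. (7) contributes at the same order, through its time-ordered product with the electromagnetic current. We have not evaluated that term.

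The loop-less contact estimate, $3.3\cdot10^{-31}\kappa\;e\cdot$cm, contains two factors of $(0.25\,{\rm GeV})^3$. Replacing each by $K_2$ lowers it to $1.3\cdot10^{-32}\kappa\;e\cdot$cm. By this estimate the two terms are comparable at the physical charm mass, and both lie well below $10^{-31}\,e\cdot$cm.

### 3.2 New sources of CP violation in charm

**Four-quark operators.** For $O_3$, Eq. (7) holds with $J$ replaced by a number of magnitude $2\lambda^2|{\rm Im}\,c_3|$. At the benchmark (4) this is about $2.3J$. The leading term is again of order $m_c^0$ rather than $m_c^{-2}$.

Equation (6) also covers the operators $(\bar u_L\gamma^\mu c_L)(\bar q_R\gamma_\mu q_R)$, in either color structure. For $q=u$ or $d$ their interference with $j^d$ contains only valence fields and has no strangeness suppression.

**The photon dipole.** We now neglect $\lambda_d+\lambda_s$. The selection rule of Section 3.1 then applies to $\xi_\gamma$ as well, and here the tree-level term already has dimension eight. The charm propagator reduces to $-i/m_c$, giving $(\xi_\gamma w_q^*/m_c)\,\bar u\,\sigma F\,\gamma^\mu j_\mu^q\,u+{\rm H.c.}$ With

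$$\sigma^{\alpha\beta}F_{\alpha\beta}\,\gamma^\mu P_L=2\,(\tilde F+iF)^{\rho\mu}\gamma_\rho P_L ,\tag{14}$$

the CP-odd part is

$$\mathcal L=\frac{8\sqrt2\,G_F}{m_c}\sum_{q=d,s}{\rm Im}(\xi_\gamma\lambda_q^*)\,\big(C_2P_2^{uq}+C_1P_1^{uq}\big).$$

The photon is explicit, so no time-ordered product enters. The strange term is suppressed by $1/N_c$. The whole EDM then follows from Eq. (10):

$$d_n=-d_p=\frac{8\sqrt2\,G_F}{m_c}\,{\rm Im}(\xi_\gamma\lambda_d^*)\,\big(C_2K_2-C_1K_1\big).\tag{15}$$

The corrections are of relative order $1/N_c$, $\alpha_s(m_c)$ and $\mu_{\rm hadr}^2/m_c^2$. No particular charmed intermediate state is assumed. The sign is also predicted, since $K_1$ and $K_2$ are positive.

For $C_2=1$ and $C_1=0$, the approximation used in Ref. [4],

$$|d_n|=16\,e\,G_F^2\lambda^2K_2\,|{\rm Im}\,c_1|\simeq6.5\cdot10^{-27}\,|{\rm Im}\,c_1|\;e\cdot{\rm cm}.\tag{16}$$

The coefficient estimated there was $(3.2\text{–}6.4)\cdot10^{-26}$. Using $C_2=1.2$ and $C_1=-0.4$ would raise Eq. (16) by about 40%. At the benchmark (4) we find $|d_n|\approx1.3\cdot10^{-28}\,e\cdot$cm.

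**The gluon dipole with $u_R$.** The product of $\xi_g$ with Eq. (2) has the chiral charges of $\bar u_Lu_R$ and is odd under $d\leftrightarrow s$. For massless light quarks, its expansion therefore starts with the fields $\bar u_Lu_R\,\bar qq$. These carry an odd number of vector indices, so a derivative is needed and $n\ge7$. The tree-level operator of Ref. [4] has $n=9$.

Dimension seven is reached when the gluon from the dipole is reabsorbed. At leading order in $1/N_c$, Appendix B gives

$$\mathcal L_7=2r\,\xi_g\sum_{q=d,s}w_q\,S_q+{\rm H.c.},\qquad S_q=\big[D_\alpha(\bar u_L\gamma_\beta q_L)\big]\,(\bar q_L\sigma^{\alpha\beta}u_R).\tag{17}$$

If only the gluon dipole is present at a scale $\mu_0$, then to first order $r=-(C_F\alpha_s/2\pi)\ln(\mu_0^2/m_c^2)$. Summing the leading logarithms from $\mu_0=M_W$, with $\xi_g$ normalized at $m_c$, gives

$$r=4\left[\Big(\frac{\alpha_s(M_W)}{\alpha_s(m_b)}\Big)^{2/23}\Big(\frac{\alpha_s(m_b)}{\alpha_s(m_c)}\Big)^{2/25}-1\right]\simeq-0.37 .\tag{18}$$

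We used $\alpha_s=0.120$, $0.225$ and $0.38$ at the three scales. A charged-current dipole already present at $\mu_0$ would add a model-dependent boundary term.

Equation (17) exceeds the tree-level term parametrically by $\alpha_s(m_c^2/\mu_{\rm hadr}^2)\ln(\mu_0^2/m_c^2)$. Table 1 collects the results.

**Table 1.** Operator dimension and $m_c$ dependence at fixed $c_k$. Numbers refer to the benchmarks (4).

| Source | Loop-less term [3,4] | Leading term | Observable |
|---|---|---|---|
| SM, $O_3$ | $n=10$, $m_c^{-2}$ | $n=8$, $m_c^0$ | estimate only, Eq. (13) |
| $O_2^L$ | $n=9$, $m_c^{-1}$ | $n=7$, $\alpha_sm_c\ln(\mu_0/m_c)$ | $\lvert\bar g_1\rvert\approx8\cdot10^{-17}$ |
| $O_1^R$ | $n=8$, $m_c^0$ | same operator | $\lvert d_n\rvert\approx1.3\cdot10^{-28}\,e\cdot$cm |

### 3.3 A comment on nuclear and atomic EDMs

Since Eq. (17) contains $u_R$, it generates a CP-odd pion–nucleon coupling in the chiral limit [4]. A constant $\pi^0$ field is equivalent to the rotation $u_R\to e^{i\pi^0/f_\pi}u_R$, $d_R\to e^{-i\pi^0/f_\pi}d_R$, with $f_\pi=92$ MeV. This multiplies $S_q$ by a phase. The coupling $\bar g_1\,\pi^0\bar NN$ therefore has magnitude

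$$|\bar g_1|=\frac{4\,|r\,{\rm Im}(\xi_gw_d)|\,K_T}{f_\pi},\qquad K_T=-\langle N|\!\int\! d^3x\,S_d|N\rangle .\tag{19}$$

Appendix C gives

$$K_T=\frac{3}{8M_N}\int_qQ^2\,G_M\,G_T ,\tag{20}$$

where $G_T$ is the transverse isovector tensor form factor.

This matrix element is isoscalar and of order $N_c^2$. The isovector matrix elements that determine $\bar g_0$, and the contribution of $S_s$, are smaller by $1/N_c$. So is the pion-pole subtraction of Ref. [4], which involves $\langle0|S_q|0\rangle=O(N_c)$. That subtraction also cancels between $d$ and $s$ in the $SU(3)$ limit.

The normalization $G_T(0)\simeq1.0$ is known from the lattice [13]. For a numerical estimate we *assume* that $G_T$ has the same shape as $G_M$. Then $K_T\simeq4\cdot10^{-3}\,{\rm GeV}^4$, and with $m_c=1.27$ GeV,

$$|\bar g_1|\approx2\cdot10^{-12}\,|{\rm Im}\,c_2|\approx8\cdot10^{-17}.\tag{21}$$

The pion-exchange part of the deuteron EDM is $0.18\,\bar g_1\;e\cdot$fm [14], or about $1.4\cdot10^{-30}\,e\cdot$cm at the benchmark. The same coupling enters the Schiff moments of diamagnetic atoms. The assumed shape of $G_T$ makes Eq. (21) less certain than Eq. (16).

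## 4 Conclusions

The charm-scale contribution to EDMs in the SM is not suppressed by $1/m_c^2$. Its leading term is the finite one-loop operator (7), and in the chiral limit no higher power of $m_c$ can appear at any order in $\alpha_s$. The same holds for $O_3$. For the gluon dipole with a right-handed up quark, the leading term is the dimension-seven operator (17).

Where only valence fields appear, form-factor integrals replace the dimensional estimates. The photon dipole gave by far the largest effect in Ref. [4]. For a right-handed charm quark, with a coupling that saturates Eq. (1), it gives $|d_n|\sim10^{-28}\,e\cdot$cm, below the sensitivity of the next experiments.

We have not obtained a precise SM value of $d_n$. That requires the strange and gluonic matrix elements of Eq. (7), and Eq. (13) is only an estimate. We have also not computed the neutron EDM induced by Eq. (17), nor the matrix elements for the remaining operators $O_1^L$, $O_2^R$ and $O_4$ of Ref. [4].

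## Appendix: Loop integrals and overlap formulas

### A. The up–charm loop

We derive Eq. (6). Put $W_\mu=\sum_kw_kj^k_\mu$. The loop gives

$$\mathcal L=-i\int d^4x\;{\rm Tr}\big[\gamma^\mu W_\mu(x)P_L\,S_c(x,0)\,\gamma^\nu W_\nu^\dagger(0)P_L\,S_u(0,x)\big].\tag{A.1}$$

In a background field each propagator is a straight Wilson line $U$ times a series in the field strength [15]. Its first two terms in momentum space are

$$S_i(k)=\frac{i(\not k+m_i)}{k^2-m_i^2}-\frac i4\,\frac{\mathcal G_{\alpha\beta}\{\sigma^{\alpha\beta},\not k+m_i\}}{(k^2-m_i^2)^2}.$$

Using $\gamma^{[\alpha}\gamma^\beta\gamma^{\tau]}=-i\epsilon^{\alpha\beta\tau\rho}\gamma_\rho\gamma_5$, the chiral projection becomes

$$P_LS_iP_R=iP_L\gamma_\rho\left[\frac{k^\rho}{k^2-m_i^2}-\frac{\tilde{\mathcal G}^{\tau\rho}k_\tau}{(k^2-m_i^2)^2}\right].\tag{A.2}$$

**Terms without a field strength.** These give the action

$$\sum_{k,l}w_kw_l^*\iint d^4x\,d^4y\;N^{\mu\nu}(x-y)\;{\rm tr}\big[j^k_\mu(x)\,U\,j^l_\nu(y)\,U^\dagger\big].$$

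The kernel $N^{\mu\nu}(x)$ is a function of $x^2$ times $2x^\mu x^\nu-g^{\mu\nu}x^2$. It is symmetric in $\mu\nu$ and even in $x$, so the double integral is symmetric in $k,l$. Only ${\rm Re}(w_kw_l^*)$ appears. All power divergences and all pure derivative terms are therefore CP-even.

**Terms linear in the field strength.** Through dimension eight we may take $W$ constant. The Dirac trace is

$${\rm tr}\,[\gamma^\sigma\gamma^\mu\gamma^\rho\gamma^\nu P_L]=(\text{symmetric in }\rho\sigma)-2i\epsilon^{\sigma\mu\rho\nu},$$

where $\rho$ and $\sigma$ belong to the $c$ and $u$ lines. After angular averaging, the product of the two brackets (A.2) integrates to

$$-\tfrac14I_{cu}\,\tilde{\mathcal G}^{\sigma\rho}\otimes1-\tfrac14I_{uc}\,1\otimes\tilde{\mathcal G}^{\rho\sigma},\qquad I_{ij}=\int\!\frac{d^4k}{(2\pi)^4}\frac{k^2}{(k^2-m_i^2)^2(k^2-m_j^2)} .$$

The symmetric part of the trace drops out, and $\epsilon^{\sigma\mu\rho\nu}\tilde{\mathcal G}_{\sigma\rho}=2\mathcal G^{\mu\nu}$. Hence

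$$\mathcal L=\frac{I_{uc}+I_{cu}}2\,{\rm tr}\,\mathcal G^{\mu\nu}[W_\mu,W_\nu^\dagger]+\frac{I_{uc}-I_{cu}}2\,{\rm tr}\,\mathcal G^{\mu\nu}\{W_\mu,W_\nu^\dagger\}.\tag{A.3}$$

The commutator term is symmetric in $k,l$ and is CP-even. The anticommutator term is antisymmetric and selects $i\,{\rm Im}(w_kw_l^*)$. With $t=-k^2$, its coefficient is

$$I_{uc}-I_{cu}=\frac i{16\pi^2}\int_0^\infty\!dt\,\frac{(m_c^2-m_u^2)\,t^2}{(t+m_c^2)^2(t+m_u^2)^2}=\frac{i}{16\pi^2}\,\varphi\Big(\frac{m_u^2}{m_c^2}\Big).\tag{A.4}$$

Substituting this into (A.3) gives Eq. (6). The integral converges at both ends, also for $m_u=0$, so it needs no regulator or $\gamma_5$ prescription. Further terms of the expansion have dimension ten or more.

**Check of sign and normalization.** For $m_u=m_c=m$, the field $W$ is the off-diagonal part $\mathcal W$ of a gauge field $\mathcal A+\mathcal W$ acting on the doublet $(u,c)_L$. The divergence must then be the familiar $-(L/96\pi^2)\,{\rm tr}\,\mathcal F^2$, where $\mathcal F$ is the full field strength and $L=\ln(\Lambda_{\rm UV}^2/m^2)$.

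The commutator in $\mathcal F$ contributes $-2i\,{\rm tr}\,\mathcal G^{\mu\nu}[\mathcal W_\mu,\mathcal W_\nu]$ to ${\rm tr}\,\mathcal F^2$. Symmetrizing the covariant derivatives, as the Wilson-line terms do, adds $-i$ times the same structure. The flavor trace gives a factor of 2. The total is $(iL/16\pi^2)\,{\rm tr}\,\mathcal G^{\mu\nu}[W_\mu,W^\dagger_\nu]$, in agreement with (A.3).

### B. The dimension-seven operator

Write the weak vertex as $W_\mu\,\bar q\gamma^\mu c$, where now $W_\mu=w_q\,\bar u\gamma_\mu q$. This color-singlet current is conserved for massless quarks.

If the gluon from the dipole ends on the outgoing $q$, the color factor is $C_F=O(N_c)$. Attachments to the fields in $W$ give octet–octet operators without this factor, and they are suppressed by $1/N_c$. Self-energy diagrams vanish on shell, because the charm propagator then supplies $\not p\,u(p)=0$.

For $u_R(p)\to q(p')$ the remaining diagram is

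$$i\mathcal M=2ig_s^2C_F\xi_g\int\!\frac{d^4k}{(2\pi)^4}\,\frac{\bar u(p')\,\gamma_\beta(\not k-\not p')\not W(\not k-\not p)\,\sigma^{\alpha\beta}k_\alpha\,u(p)}{k^2\,[(k-p)^2-m_c^2]\,(k-p')^2}.\tag{B.1}$$

Put $s=W\!\cdot\!p=W\!\cdot\!p'$ and use $\sigma^{\alpha\beta}k_\alpha=i(\not k\gamma^\beta-k^\beta)$. Shift $k=\ell+P$; the Feynman-parameter average of $P$ is $(p+p')/3$.

The logarithm comes from terms quadratic in $\ell$. There are three, according to which of the momenta $k$, $k-p$ and $k-p'$ is not replaced by $\ell$. In units of $i\ell^2$, and between the spinors, they are

$$\begin{aligned}-2W\!\cdot\!P+\tfrac12\not P\not W&\to-s,\\ 4W\!\cdot\!(P-p)-\not W(\not P-\not p)&\to-2s,\\ 3W\!\cdot\!(P-p')&\to-s .\end{aligned}$$

Their sum gives

$$\mathcal M=8C_F\,\frac{\alpha_s}{4\pi}\,\xi_g\ln\frac{\mu_0^2}{m_c^2}\;s\;\bar u(p')u(p).$$

The operator $2r\xi_g\,\partial_\alpha W_\beta\,\bar q_L\sigma^{\alpha\beta}u_R$ has matrix element $-4r\xi_g\,s\,\bar u(p')u(p)$. This gives Eq. (17) and the first-order value of $r$.

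The mixing coefficient is thus $4C_F\,\alpha_s/4\pi$. It agrees with the known mixing of the gluon dipole into the electroweak dipoles [16]. In $b\to s\gamma$, for example, the photon couples to both legs and gives $2\cdot4C_F\cdot(-\frac13)=-\frac{32}9$.

In units of $\alpha_s/4\pi$, the coefficients of the tensor bilinear and of the gluon dipole have anomalous dimensions $2C_F=\frac83$ and $10C_F-4N_c=\frac43$ [16]. Therefore

$$\mu\frac{dr}{d\mu}=\frac{\alpha_s}{4\pi}\Big(\frac{16}3+\frac43\,r\Big),\qquad r(\mu_0)=0 .\tag{B.2}$$

The solution is Eq. (18).

### C. Factorization at large $N_c$

We use three standard properties of large-$N_c$ baryons [10]:

- The matrix element of a product of two color-singlet bilinears, each of order $N_c$, is saturated by the ground-state band of static baryons. The connected remainder is smaller by $1/N_c$.
- The densities of order $N_c$ are those whose spin equals their isospin.
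- The leading isovector densities are proportional to commuting operators $X^{ia}=-3R^{ai}$, where $R$ is a rotation matrix and $\langle N|X^{ia}|N\rangle=\sigma^i\tau^a$.

The last property gives

$$\mathbf X^1\times\mathbf X^2=-3\mathbf X^3,\qquad\mathbf X^a\!\cdot\!\mathbf X^b=9\,\delta^{ab}.\tag{C.1}$$

Let $\mathbf V^a$, $\mathbf A^a$ and $\mathbf T^a$ be the bilinears with Dirac matrices $\gamma^k$, $\gamma^k\gamma_5$ and $\frac12\epsilon_{ijk}\sigma^{ij}$, and flavor matrix $\tau^a/2$. Parity and time reversal exclude leading isovector densities for $\gamma^0$, $\gamma^0\gamma_5$ and $\sigma^{0k}$. With $\Pi_\perp$ and $\Pi_\parallel$ the projectors with respect to $\mathbf q$, the Fourier transforms of the leading densities are

$$\begin{aligned}V^0_{u+d}&=G_E, & \mathbf V^a&=\frac{iG_M}{4M_N}\,\mathbf X^a\times\mathbf q,\\ \mathbf A^a&=\tfrac12(G_A\Pi_\perp+G_L\Pi_\parallel)\mathbf X^a, & \mathbf T^a&=\tfrac12(G_T\Pi_\perp+G_T'\Pi_\parallel)\mathbf X^a .\end{aligned}\tag{C.2}$$

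**The operator $P_1$.** In an electric field,

$$P_1^{ud}=-\mathbf E\cdot(\mathbf J_uJ_d^0-J_u^0\mathbf J_d),\qquad J=\tfrac12(V-A).$$

Its part of order $N_c^2$ is $\frac14\,\mathbf E\cdot\mathbf A^3\,V^0_{u+d}$. Angular averaging of (C.2) gives $K_1$ in Eq. (11).

**The operator $P_2$.** The Fierz identity gives

$$(\bar u\,\sigma F\gamma^\mu d)(\bar d\gamma_\mu u)=(\bar u_a\,\sigma F\gamma^\mu u_b)(\bar d_b\gamma_\mu d_a).$$

Inserting Eq. (14) and comparing the anti-Hermitian parts yields the color-singlet form in Eq. (8). Since $\tilde F^{jk}=-\epsilon_{ijk}E^i$, we have $P_2^{ud}=2\,\mathbf E\cdot(\mathbf J^1\times\mathbf J^2)$. The part that survives the spatial integral is

$$\tfrac12\,\mathbf E\cdot(\mathbf V^1\times\mathbf V^2+\mathbf A^1\times\mathbf A^2).$$

For any $3\times3$ matrix $B$, $(B\mathbf x)\times(B\mathbf y)={\rm cof}(B)\,(\mathbf x\times\mathbf y)$. The cofactor of $G_A\Pi_\perp+G_L\Pi_\parallel$ has angular average $G_A(G_A+2G_L)/3$. The cofactor of the map $\mathbf x\mapsto\mathbf x\times\mathbf q$ has angular average $Q^2/3$. With (C.1),

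$$\int\!d^3x\,(\mathbf V^1\times\mathbf V^2+\mathbf A^1\times\mathbf A^2)=-\frac{\mathbf X^3}4\int_q\Big[\frac{Q^2G_M^2}{4M_N^2}+G_A(G_A+2G_L)\Big].$$

This gives $K_2$ in Eq. (11).

**The operator $S_d$.** Its leading parity-even part is

$$-\tfrac14\sum_{a=1,2}(\nabla\times\mathbf V^a)\cdot\mathbf T^a .$$

The mixed terms vanish because $\mathbf X^1\!\cdot\!\mathbf X^2=0$. The curl has Fourier transform $(Q^2G_M/4M_N)\,\Pi_\perp\mathbf X^a$. The angular average of $\Pi_\perp$ is $\frac23$, and $\sum_{a=1,2}\mathbf X^a\!\cdot\!\mathbf X^a=18$. These factors give Eq. (20).

**Quark-model check.** In a valence model, color antisymmetry requires $K_1=K_2$ [17]. For nonrelativistic quarks with form factor $f$ one has $G_E=N_cf$ and $G_A=G_L=(N_c+2)f/3$, and the magnetic term drops out. Equation (11) then gives

$$24K_1=N_c(N_c+2)\int_qf^2,\qquad24K_2=(N_c+2)^2\int_qf^2 .$$

The two agree at leading order in $N_c$, which tests both normalizations and the relative sign.

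A direct sum over distinct quark pairs in the same model gives $24K_1=24K_2=(N_c-1)(N_c+3)\int_qf^2$. At $N_c=3$ the ratios to the factorized values are $12/15$ and $12/25$, as quoted in Section 3.1.1.
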